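\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Liouville theorems in dimension $n=2k$]{Liouville theorems and a counterexample for some Monge-Amp\`ere type equations in dimension $n=2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equations $\sigma_k(A(\rho,u))=f(u)$ on $\R^{2k}$, $k\ge2$, which connect the $\sigma_k$-Yamabe equation with the $k$-Hessian equation. For $\rho>0$ and any positive continuous $f$, every admissible entire solution is rotationally symmetric. For $\rho=0$ the same holds if $f(u)$ is integrable and $u\to-\infty$ at infinity. When $k\ge6$, the last condition cannot be removed, even for exponential $f$.
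\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $k\ge2$ and $n=2k$. For $\rho\in\R$ and a $C^2$ function $u$, let
\[
A=A(\rho,u)=-\nabla^2u+\rho\,\nabla u\otimes\nabla u-\frac{\rho}{2}|\nabla u|^2I .
\]
Thus $\rho A$ is the Schouten tensor of $e^{2\rho u}|dx|^2$. Write $\sigma_j=\sigma_j(A)$ for the elementary symmetric functions of the eigenvalues, $T_j=T_j(A)$ for the Newton tensors, and $\Gamma_k^+=\{\sigma_1,\dots,\sigma_k>0\}$. We study
\begin{equation}\label{PDE}
\sigma_k(A(\rho,u))=f(u),\qquad A(\rho,u)\in\Gamma_k^+\qquad\text{in }\R^n,
\end{equation}
where $f$ is an arbitrary positive continuous function.

Fang-Ma-Wei \cite[Theorem 1.3]{FMW} proved that solutions of \eqref{PDE} are rotationally symmetric when $n=4$, $\rho>0$ and $f(u)=e^{\beta u}p(u)$, with $\beta>0$ and $p$ smooth, positive and polynomial-like. Their proof rests on a monotone quasi-local mass of the level sets, and they left the case $n=2k>4$ open. Our first result provides such a mass for every $k$.

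Put $\zeta(a)=1-\rho a/2$. Let $a_\rho=2/\rho$ if $\rho>0$, and $a_\rho=\infty$ otherwise. For $0\le a\le a_\rho$ define
\[
\sN(a)=\int_0^as^{k-1}\zeta(s)^{k-1}ds,\quad
\sY(a)=\int_0^as^{k}\zeta(s)^{k-2}ds,\quad
\sP(a)=\int_0^as^{k}\zeta(s)^{k-1}ds.
\]
With $\Omega_t=\{u>t\}$, $L_t=\{u=t\}$ and $c_n=\binom{n-1}{k-1}|S^{n-1}|$, set
\begin{gather*}
N(t)=\frac1{c_n}\int_{\Omega_t}\sigma_k\,dx,\qquad
P(t)=\frac n{c_n}\int_t^\infty f(s)|\Omega_s|\,ds,\\
Y(t)=\frac1{(k-1)c_n}\int_{\Omega_t}\Big((k+1)\sigma_{k-1}|\nabla u|^2-2T_{k-1}(\nabla u,\nabla u)\Big)dx .
\end{gather*}

\begin{thm}\label{thm:mass}
Let $\rho\in\R$, let $\Omega\subset\R^n$ be open, and let $u\in C^2(\Omega)$ satisfy $A\in\Gamma_k^+$ and $\sigma_k\ge f(u)$. Let $\mathcal I=(\tau,\sup u)$ with $\tau\ge-\infty$. Assume that for $t\in\mathcal I$ each component of $\Omega_t$ is relatively compact in $\Omega$, $N(t)<\infty$, and $Y(t)<\sY(a_\rho)$. Define $Q(t)\in(0,a_\rho)$ by $\sY(Q)=Y$. Then
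\[
M=P-\sP(Q)-\frac{k}{n-1}\,Q\,\big(N-\sN(Q)\big)
\]
is finite, non-positive and non-decreasing on $\mathcal I$. If $M\equiv0$, then the sets $\Omega_t$, $t\in\mathcal I$, are concentric balls.
\end{thm}

For $k=2$, $9M$ is the mass of \cite{FMW}. Our main theorem removes both the restriction $n=4$ and the growth and smoothness conditions on $f$.

\begin{thm}\label{thm:main}
If $\rho>0$, then every $C^2$ solution of \eqref{PDE} is rotationally symmetric about some point, and $\int_{\R^n}f(u)\,dx<\infty$.
\end{thm}

For the remaining values of $\rho$ we impose a condition at infinity.

\begin{thm}\label{thm:nonpos}
Let $\rho\le0$ and let $u$ be a $C^2$ solution of \eqref{PDE}. The conclusions of Theorem \ref{thm:main} hold if
\begin{equation}\label{log}
\liminf_{|x|\to\infty}\frac{u(x)}{\ln|x|}>-\infty .
\end{equation}
When $\rho=0$, \eqref{log} holds if $\int_{\R^n}f(u)\,dx<\infty$ and $u(x)\to-\infty$ as $|x|\to\infty$.
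\end{thm}

Conjecture 1.5 of \cite{FMW} predicts that all solutions of
\begin{equation}\label{Liou}
\sigma_k(-\nabla^2u)=e^{nu},\qquad-\nabla^2u\in\Gamma_k^+\qquad\text{in }\R^n
\end{equation}
are rotationally symmetric. Some hypothesis is clearly needed, since
\[
u=-\frac2n\sum_{i=1}^k\ln\cosh\big(\sqrt{k}\,x_i\big)
\]
is a solution. In view of the theorem of Chen-Li \cite{CL} for $k=1$, the natural hypothesis is $\int e^{nu}<\infty$. We show that the conjecture fails even in this form.

\begin{thm}\label{thm:example}
Let $k\ge6$ and $\varepsilon>0$. Then \eqref{Liou} has a smooth solution which is bounded above, satisfies $\int_{\R^n}e^{nu}dx<\varepsilon$, and is not rotationally symmetric about any point.
\end{thm}

\begin{rem}
We do not know whether $\int e^{nu}<\infty$ alone forces symmetry in \eqref{Liou} for $2\le k\le5$. We also do not know whether the last sentence of Theorem \ref{thm:nonpos} extends to $\rho<0$.
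\end{rem}

We recall some earlier work. For $\rho>0$ and $f=e^{n\rho u}$, equation \eqref{PDE} is the $\sigma_k$-Yamabe equation. Its entire solutions were classified by Chang-Gursky-Yang \cite{CGY} for $k=2$ and by Li-Li \cite{LL} in general. Subcritical exponents are covered in \cite{LL} as well; see also Chu-Li-Li \cite{CLL}. These proofs depend on conformal invariance, which \eqref{PDE} lacks for general $f$.

For $\rho=0$, the closest work is that of Dai-Fu-Gui-Qin \cite[Theorems 1.7 and 1.8]{DFGQ}. They classify the solutions of \eqref{Liou} under an integral growth condition, and also under the two conditions $\int e^{nu}<\infty$ and $u\to-\infty$. Their rigidity argument uses a divergence identity adapted to the exponential. Theorem \ref{thm:nonpos} extends the symmetry in their second result to every $f$, and Theorem \ref{thm:example} shows that their assumption $u\to-\infty$ is necessary for $k\ge6$.

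Let us describe the proofs. Combining the isoperimetric inequality with a Pohozaev identity goes back to Lions \cite{Lions}; see also \cite{KP,Serra}. As in \cite{FMW}, we show that the mass vanishes at infinity. There are two new points. First, two level set integrals, $N$ and $Y$, suffice to produce a sharp inequality for every $k$. Second, the pointwise $C^1$ and $C^2$ estimates used in \cite{FMW} are not available for general $f$. We replace them by integral estimates for the blow-down, in the spirit of the weak continuity theory of Trudinger-Wang \cite{TW}. The solution in Theorem \ref{thm:example} stays bounded along the minimal cone of $2\times k$ matrices of rank at most one. Its construction by barriers is inspired by Bombieri-De Giorgi-Giusti \cite{BDG}.

Section \ref{sec:pre} collects algebraic facts and divergence identities. Theorem \ref{thm:mass} is proved in Section \ref{sec:mass}. Section \ref{sec:log} establishes \eqref{log} in the cases claimed, and Section \ref{sec:asy} studies the blow-down. Theorems \ref{thm:main} and \ref{thm:nonpos} are proved in Section \ref{sec:proof}. Section \ref{sec:rad} determines all solutions for $\rho>0$ and exponential $f$, and Section \ref{sec:ex} proves Theorem \ref{thm:example}. The Pohozaev identity is in the Appendix.

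\section{Preliminary discussion}\label{sec:pre}

We use the standard properties of $\Gamma_k^+$ found in \cite{Wang}. Recall that $T_0=I$, $T_j=\sigma_jI-AT_{j-1}$, $\tr T_j=(n-j)\sigma_j$ and $T_j:A=(j+1)\sigma_{j+1}$. For a unit vector $e$, let $\tilde A$ be the restriction of the form $A$ to $e^\perp$, and put
\[
\tilde\sigma_j=\sigma_j(\tilde A)=T_j(e,e),\qquad p_j=\tilde\sigma_j\Big/\binom{n-1}{j}.
\]
If $A\in\Gamma_k^+$, then $T_j>0$ for $j<k$, so $\tilde A\in\Gamma_{k-1}^+$. For $\xi=|\xi|e$ and $0\le j\le k-1$ define
\begin{equation}\label{W}
W_j(A,\xi)=|\xi|^{n-2j-2}\big((n-1-j)\sigma_{j+1}-(n-2j-2)\tilde\sigma_{j+1}\big),
\end{equation}
and let $W_{-1}=0$. These are polynomials in $(A,\xi)$. We have $W_{k-1}=k\sigma_k$, and $W_{k-2}(A,\nabla u)$ is the integrand of $Y$.

\begin{lem}\label{lem:alg}
Suppose $\tilde A\in\Gamma^+_{k-1}$, and let $D_j=W_j(A,e)/((n-1-j)\tilde\sigma_j)$. Then
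\[
D_0\ge\dots\ge D_{k-2}\ge D_{k-1}=\sigma_k/\tilde\sigma_{k-1},
\]
and $D_{k-2}>D_{k-1}$ unless $\tilde A$ is a multiple of the identity. If moreover $\sigma_k>0$, then $W_j(A,e)>0$ for $0\le j<k$, $A\in\Gamma_k^+$, and
\begin{equation}\label{Wlow}
W_{k-2}(A,\xi)\ge(k-1)|\xi|^2\sigma_k\,p_{k-1}^{-1/(k-1)}.
\end{equation}
\end{lem}

\begin{proof}
Let $b$ be the projection of $Ae$ onto $e^\perp$, and set $T_{-1}=0$. From
$\sigma_{j+1}=\tilde\sigma_{j+1}+A(e,e)\tilde\sigma_j-T_{j-1}(\tilde A)(b,b)$ we get
\[
D_j=A(e,e)-\frac{T_{j-1}(\tilde A)(b,b)}{\tilde\sigma_j}+\frac{p_{j+1}}{p_j}.
\]
By Newton's inequalities the last term decreases in $j$, strictly unless $\tilde A$ is a multiple of the identity. Let $\mu'$ be the list of eigenvalues of $\tilde A$ with one of them deleted. The corresponding eigenvalue of $\tilde\sigma_jT_j(\tilde A)-\tilde\sigma_{j+1}T_{j-1}(\tilde A)$ is $\sigma_j(\mu')^2-\sigma_{j-1}(\mu')\sigma_{j+1}(\mu')\ge0$. Hence $T_{j-1}(\tilde A)/\tilde\sigma_j$ increases in $j$, which proves the first assertion.

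If $\sigma_k>0$, then all $W_j(A,e)>0$, and \eqref{W} gives $\sigma_{j+1}>0$. Finally, $D_{k-2}\ge D_{k-1}$ reads $W_{k-2}(A,e)\ge(k-1)\sigma_kp_{k-2}/p_{k-1}$, and Maclaurin's inequality gives \eqref{Wlow}.
\end{proof}

\begin{lem}\label{lem:minor}
If $A\in\Gamma_k^+$ and $j\le k-1$, then every $j\times j$ minor of $A$ is at most $C\sigma_j$ in absolute value.
\end{lem}

\begin{proof}
Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues. Deleting an entry maps $\Gamma_l^+$ into $\Gamma_{l-1}^+$. Used repeatedly, this gives $\sigma_j\ge\mu_1\cdots\mu_j$ and $\mu_k+\dots+\mu_n>0$. So $|\mu_i|\le k\mu_k$ for $i\ge k$, and all eigenvalues of $\wedge^jA$ are bounded by $C\sigma_j$.
\end{proof}

The differential identities below are derived for smooth $u$. All quantities in them are polynomials in $\nabla u$ and $\nabla^2u$ with smooth coefficients, so by approximation they hold weakly for $u\in C^2$. The one-forms $\omega^a=\sum_bA_{ab}dx^b$ satisfy
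\begin{equation}\label{Cod}
d\omega^a=\rho\Big(du\wedge\omega^a+\sum_bu_b\,\omega^b\wedge dx^a\Big)
\end{equation}
by direct computation. The Newton tensors of a Hessian, and of the Schouten tensor of a conformally flat metric, are divergence free \cite{Reilly,V}. In Euclidean terms,
\begin{equation}\label{divT}
\dv T_j=\rho\big((n-j)\sigma_j\nabla u-(n-2j)T_j\nabla u\big).
\end{equation}
Identities like the next one are familiar from \cite{CGY,Gon}. For $\rho=0$, the fluxes of the fields $X_j$ also appear in \cite{DFGQ}.

\begin{lem}\label{lem:div}
For $0\le j\le k-1$, the field $X_j=|\nabla u|^{n-2j-2}T_j\nabla u$ satisfies
\begin{equation}\label{divX}
-\dv X_j=W_j(A,\nabla u)-\frac\rho2W_{j-1}(A,\nabla u).
\end{equation}
\end{lem}

\begin{proof}
Let $g=|\nabla u|$, $e=\nabla u/g$ and $m=k-1-j$. We use \eqref{divT}, the definition of $A$, and $\nabla g^2=-2A\nabla u+\rho g^2\nabla u$. They give
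\begin{align*}
g^{-2m}\dv X_j={}&\rho g^2\big((n-j)\sigma_j-(n-2j)\tilde\sigma_j\big)-(j+1)\sigma_{j+1}\\
&+\rho g^2\Big(\tilde\sigma_j-\frac{n-j}2\sigma_j\Big)-2m(\sigma_{j+1}-\tilde\sigma_{j+1})+m\rho g^2\tilde\sigma_j .
\end{align*}
Collecting terms yields \eqref{divX}.
\end{proof}

\section{Mass monotonicity formula}\label{sec:mass}

In this section we prove Theorem \ref{thm:mass}. We write $g=|\nabla u|$, take $e=\nabla u/g$, and let a dot denote $-d/dt$. Note that
\begin{equation}\label{super}
\sigma_1=-\Delta u-\tfrac{n-2}{2}\rho g^2>0 .
\end{equation}
Hence $u$ has no local minimum. Its critical set is null, because $\nabla^2u=0$ a.e.\ on that set. By Lemma \ref{lem:alg} and the co-area formula, $N$, $Y$ and $Q$ are positive, non-increasing and locally absolutely continuous on $\mathcal I$. They tend to $0$ as $t\to\sup u$.

\begin{lem}\label{lem:iso}
Let $E=kN-\frac{(k-1)\rho}2Y$. For a.e.\ $t\in\mathcal I$ we have $E>0$ and
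\begin{equation}\label{key}
\dot N^k\,\dot Y^{k-1}E\ge\Big(\frac n{c_n}f(t)|\Omega_t|\Big)^{n-1}.
\end{equation}
If equality holds at such a $t$, then $\Omega_t$ is a ball and $g$ is constant on $\partial\Omega_t$.
\end{lem}

\begin{proof}
Fix $t_0\in\mathcal I$. On each component of $\Omega_{t_0}$, test \eqref{divX} for $j=k-1$ with functions of $u$ that vanish for $u$ near $t_0$. Apply the co-area formula and sum over the components. With $\omega=|S^{n-1}|$ and $p=p_{k-1}$, this gives the first of the following relations for a.e.\ $t$:
\[
E=\frac1\omega\int_{L_t}gp,\qquad
\dot N\ge\frac{f(t)}{c_n}\int_{L_t}\frac1g,\qquad
\dot Y\ge\frac{f(t)}{c_n}\int_{L_t}g\,p^{-1/(k-1)}.
\]
The other two follow from the co-area formula and \eqref{Wlow}. H\"older's inequality with $k+(k-1)+1=n$ factors, followed by the isoperimetric inequality, gives
\[
\dot N^k\dot Y^{k-1}E\ge\Big(\frac{f(t)}{c_n}\Big)^{n-1}\frac{\mathcal H^{n-1}(L_t)^n}{\omega}\ge\Big(\frac{f(t)}{c_n}\,n|\Omega_t|\Big)^{n-1}.
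\]
Here the isoperimetric inequality is first applied to finite unions of components of $\Omega_t$. In particular, $|\Omega_t|<\infty$.

Equality in H\"older's inequality makes $g$ and $p$ constant a.e.\ on $L_t$. Equality in the isoperimetric inequality makes $\Omega_t$ an open subset of full measure in an open ball $B$. A boundary point of a component of $\Omega_t$ lying in $B$ would be a local minimum of $u$. Hence $\Omega_t=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $\sE(a)=a^k\zeta(a)^{k-1}$. Differentiation shows that
\begin{equation}\label{model}
\sE=k\sN-\tfrac{(k-1)\rho}2\sY,\qquad \sP'=a\sN'=\sE,\qquad n\sP=a\sE+(k-1)\sY .
\end{equation}
In particular, $k(N-\sN(Q))=E-\sE(Q)$. So $G=\sP(Q)+\frac k{n-1}Q(N-\sN(Q))$ satisfies
\[
(n-1)\dot G=k\,Q\dot N+(k-2)\,\sE(Q)\dot Q+E\dot Q .
\]
The right side is a sum of $k+(k-2)+1=n-1$ non-negative terms. Since $\dot Y=Q^k\zeta(Q)^{k-2}\dot Q$, the inequality of arithmetic and geometric means gives
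\[
\dot G^{\,n-1}\ge(Q\dot N)^k\,\sE(Q)^{k-2}E\,\dot Q^{k-1}=\dot N^k\dot Y^{k-1}E .
\]
By \eqref{key}, $\dot G\ge\frac n{c_n}f(t)|\Omega_t|$ a.e. As $G\to0$ when $t\to\sup u$, it follows that $M=P-G$ is finite, non-positive and non-decreasing.

If $M\equiv0$, then equality holds in \eqref{key} for a.e.\ $t$. Taking increasing unions, we see that every $\Omega_t$ is a ball $B_{r(t)}(c(t))$. By \eqref{super} and Hopf's lemma, $g>0$ on its boundary, so $c$ and $r$ are $C^1$. Differentiating $u(c(t)+r(t)\theta)=t$ gives $-g\,(c'\cdot\theta+r')=1$ for all $\theta\in S^{n-1}$. For a.e.\ $t$, $g$ is independent of $\theta$. Hence $c'=0$.
\end{proof}

\section{Logarithmic lower bounds}\label{sec:log}

The two results of this section do not involve $f$.

\begin{lem}\label{lem:pos}
If $\rho>0$ and $A(\rho,u)\in\Gamma_k^+$ on $\R^n$, then $u\ge-\frac2\rho\ln|x|-C$ for $|x|\ge1$.
\end{lem}

\begin{proof}
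By \eqref{super}, $e^{(n-2)\rho u/2}$ is positive and superharmonic. It is therefore at least $c|x|^{2-n}$ for $|x|\ge1$.
\end{proof}

The next bound is obtained in \cite[Section 8]{DFGQ} through the $n$-Laplacian. We give a direct proof.

\begin{prop}\label{prop:zero}
Suppose $A=-\nabla^2u\in\Gamma_k^+$ on $\R^n$, $\int_{\R^n}\sigma_k<\infty$, and $u\to-\infty$ at infinity. Then \eqref{log} holds.
\end{prop}

\begin{proof}
For $1\le j\le k-1$ let $\Theta_j=\frac{d}{ds}T_j(A+s\nabla u\otimes\nabla u)|_{s=0}$. The Kronecker symbol formula for $T_j$ shows that
\[
\Theta_j\nabla u=0,\qquad\Theta_j=|\nabla u|^2T_{j-1}(\tilde A)\ \text{ on }(\nabla u)^\perp,\qquad\dv\Theta_j=jT_j\nabla u .
\]
Thus $\tr\Theta_j=(n-j)T_{j-1}(\nabla u,\nabla u)$. We claim that
\begin{equation}\label{Theta}
0\le\Theta_j\le\frac{k-1}{(n-1)(k-j)}(\tr\Theta_j)\,I .
\end{equation}
This is clear for $j=1$. For $j\ge2$, let $\mu_i$ be an eigenvalue of $\tilde A$ and $\mu'$ the list of the others. From $\tilde\sigma_{k-1}>0$ and Newton's inequalities,
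\[
\mu_i>-\frac{\sigma_{k-1}(\mu')}{\sigma_{k-2}(\mu')}\ge-\frac{k(j-1)}{(k-1)(n-j)}\,\frac{\sigma_{j-1}(\mu')}{\sigma_{j-2}(\mu')}.
\]
Inserting this in $\tilde\sigma_{j-1}=\sigma_{j-1}(\mu')+\mu_i\sigma_{j-2}(\mu')$ gives \eqref{Theta}.

Let $\jx=(1+|x|^2)^{1/2}$, $\epsilon=1/k$, and $\psi=(1+(u-\max u)/L)_+$ with $L\ge1$. Then $\psi$ has compact support. Put
\[
I_j=\int\psi^{k-j}T_j(\nabla u,\nabla u)\jx^{2j+2-n-\epsilon},\qquad
S_j=\int\psi^{k-j+2}\sigma_j\jx^{2j-n-\epsilon}.
\]
The constants below depend only on $k$. Let $\Xi_j=\jx^{2j-n-\epsilon}x$. Since $(n-2j+\epsilon)(k-1)<(n-1)(k-j)$, \eqref{Theta} gives $\Theta_j:\nabla\Xi_j\ge c\jx^{2j-n-\epsilon}\tr\Theta_j$. Hence
\begin{equation}\label{chain}
cI_{j-1}\le\int\psi^{k-j+1}\Theta_j:\nabla\Xi_j=-j\int\psi^{k-j+1}T_j(\nabla u,\Xi_j)\le C(I_jS_j)^{1/2}.
\end{equation}
Integrating $j\sigma_j=-\dv(T_{j-1}\nabla u)$ by parts gives $S_j\le C(I_{j-1}+S_{j-1})$. Also $S_0\le C$. By induction on $j$, we obtain $S_j\le C(1+I_{j-1})$ and $I_{j-1}\le C(1+I_j)$.

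For $j=k-1$ we have $\Xi_j=-k\nabla\jx^{-\epsilon}$. One more integration by parts in \eqref{chain} gives
\[
cI_{k-2}\le k(k-1)\int\jx^{-\epsilon}\Big(k\psi^2\sigma_k-\frac{2\psi}LT_{k-1}(\nabla u,\nabla u)\Big)\le C\int\sigma_k .
\]
Thus $I_0\le C(1+\int\sigma_k)$. Let $L\to\infty$, and apply the result to all translates and dilates of $u$. We get $\int_{B_r(x)}|\nabla u|^2\le C'r^{n-2}$ for every ball.

By the Poincar\'e inequality, $u$ has bounded mean oscillation. So its mean over $B_{|x|}(x)$ is at least $-C''\ln|x|$ for $|x|\ge2$. Since $u$ is superharmonic, \eqref{log} follows.
\end{proof}

\section{Asymptotic behavior}\label{sec:asy}

In this section $\rho\in\R$ is arbitrary. We assume only that $A(\rho,u)\in\Gamma_k^+$ on $\R^n$ and that \eqref{log} holds. Let $\underline u(r)=\min_{|x|=r}u$ and $u_R(x)=u(Rx)-\underline u(R)$. The concavity of $\underline u(e^s)$ used below is as in Li-Nguyen \cite{LN}.

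\begin{lem}\label{lem:meas}
The limit $\alpha=-\lim_{r\to\infty}\underline u(r)/\ln r$ exists, is finite, and satisfies $0<\alpha\le a_\rho$. Put $U=-\alpha\ln|x|$ and $w_R=u_R-U$. On compact subsets of $\R^n\setminus\{0\}$, as $R\to\infty$, we have $w_R\ge-o(1)$ uniformly and $w_R\to0$ in measure.
\end{lem}

\begin{proof}
Let $\mathcal L=\Delta+(n-2)\partial_r^2$, so that $\mathcal L\ln|x|=0$. The inequality $W_0(A,x/|x|)>0$ reads
\begin{equation}\label{lin}
\mathcal Lu<-(n-2)\rho\,(|\nabla u|^2-u_r^2).
\end{equation}
Hence no function $u-c\ln|x|$ has a local minimum in $\R^n\setminus\{0\}$, and so $\underline u(e^s)$ is concave. It is strictly decreasing by \eqref{super}. Together with \eqref{log} and Lemma \ref{lem:pos}, this proves the claims on $\alpha$. It also gives $\underline u(Rr)-\underline u(R)\to-\alpha\ln r$ locally uniformly, which is the lower bound for $w_R$.

Fix an annulus containing the unit sphere, and let $-\epsilon_R$ be the infimum of $w_R$ there. Since $\min_{|x|=1}w_R=0$, we have $\epsilon_R\to0$. By \eqref{lin}, $\mathcal Lw_R\le C_0|\nabla w_R|^2$ for some $C_0>0$. Therefore $1-e^{-C_0(w_R+\epsilon_R)}$ is a non-negative supersolution of $\mathcal L$, and its minimum on the unit sphere tends to $0$. The weak Harnack inequality gives the convergence in measure.
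\end{proof}

Write $A_R=A(\rho,u_R)$ and
\[
A_\infty=A(\rho,U)=\frac{\alpha\zeta(\alpha)}{|x|^2}\Big(I-2\frac{x\otimes x}{|x|^2}\Big).
\]
Note that $\sigma_k(A_\infty)=0$. We have no upper bound for $w_R$, so the next result is localized both in $x$ and in the value of $w_R$.

\begin{prop}\label{prop:conv}
Let $0\le j\le k-1$ and $\Psi\in C_c((\R^n\setminus\{0\})\times\R)$. As $R\to\infty$:
\begin{enumerate}
\item[(a)] $\int\Psi(x,w_R)\,\mathcal M(A_R)\to\int\Psi(x,0)\,\mathcal M(A_\infty)$ for every $j\times j$ minor $\mathcal M$;
\item[(b)] $\int\Psi(x,w_R)\,\sigma_j(A_R)|\nabla w_R|^l\to0$ for $0<l\le n-2j$;
\item[(c)] $\int\Psi(x,w_R)\,W_j(A_R,\nabla w_R)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $R$, write $\xi=\nabla w$, and argue by induction on $j$. Locally in $\R^n\setminus\{0\}$,
\begin{equation}\label{Aw}
A=-\nabla^2w+\rho\,\xi\otimes\xi-\tfrac\rho2|\xi|^2I+A_\infty+O(|\xi|).
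\end{equation}

For $j=0$, (a) is Lemma \ref{lem:meas}. Let $j\ge1$, and first let $\Psi$ be smooth. Up to sign, $\mathcal M(A)dx=\omega^a\wedge\omega^I\wedge dx^J$ with $|I|=j-1$ and $|J|=n-j$. By \eqref{Aw},
\[
\omega^a=\omega_\infty^a-d\xi_a+O(|\xi|+|\xi|^2).
\]
Integrate the term $d\xi_a$ by parts, using \eqref{Cod} and Lemma \ref{lem:minor}. We find that replacing $\omega^a$ by $\omega_\infty^a$ changes the integral by at most
\[
C\int_{\{(x,w)\in\operatorname{supp}\Psi\}}\sigma_{j-1}(|\xi|+|\xi|^2).
\]
This tends to $0$ by (b) for $j-1$. Then (a) for $j-1$ gives (a) for smooth $\Psi$. The case of continuous $\Psi$ follows by uniform approximation and Lemma \ref{lem:minor}.

Next let $q=n-2j$, and write $W_j$ for $W_j(A,\xi)$. The computation of Lemma \ref{lem:div}, carried out with \eqref{divT} and \eqref{Aw}, gives
\[
-\dv(|\xi|^{q-2}T_j\xi)=W_j-\tfrac\rho2W_{j-1}-\mathcal R+O(\sigma_j|\xi|^{q-1}).
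\]
Here $\mathcal R=O(\sigma_j|\xi|^{q-2})$ if $j<k-1$, and $\mathcal R=T_{k-1}:A_\infty$ if $j=k-1$. In the latter case $\int\Psi(x,w)\mathcal R\to0$, by (a) and $\sigma_k(A_\infty)=0$.

Test this identity with $\eta^q\phi(w)$. Here $\eta\in C_c^\infty(\R^n\setminus\{0\})$ with $0\le\eta\le1$, and $\phi\ge0$ is smooth, non-increasing and zero for large arguments. By \eqref{W},
\[
q|\xi|^{q-2}T_j(\xi,\xi)=(n-j)\sigma_j|\xi|^q-W_{j-1}.
\]
Using (c) for $j-1$, we obtain
\begin{equation}\label{Cacc}
\int\eta^q\big(\phi W_j+|\phi'|\sigma_j|\xi|^q\big)\le C\int\phi\,\sigma_j\big((\eta|\xi|)^{q-1}+\eta|\xi|\big)+o(1),
\end{equation}
where $C$ is independent of $\phi$ and $R$.

Given $\delta>0$, choose $K\ge1$ with $C(s^{q-1}+s)\le\delta+(K-1)s^q$ for all $s\ge0$. Given $L\ge1$, take $\phi=e^{-Kw}\phi_0(w)$, where $\phi_0$ is a non-increasing cut-off function equal to $1$ on $(-\infty,L]$. Then $|\phi'|\ge K\phi$ and $\phi(0)=1$. So \eqref{Cacc} and (a) give
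\[
\limsup_{R\to\infty}\int\eta^q\phi\,\sigma_j|\xi|^q\le C'\delta,
\]
with $C'$ independent of $\delta$.

Thus the integral of $\sigma_j|\xi|^q$ over $\{\eta=1,\ w\le L\}$ is bounded, and the part where $w\le1/K$ contributes at most $3C'\delta+o(1)$. On the remaining part, $\int\sigma_j\to0$ by (a). Applying H\"older's inequality and letting $\delta\to0$, we get (b) for $l<q$.

The right side of \eqref{Cacc} therefore tends to $0$ for every $\phi$. This gives (b) for $l=q$, and (c).
\end{proof}

\begin{cor}\label{cor:sphere}
There are radii $r_R\in(3,4)$ such that, as $R\to\infty$,
\[
\max_{\partial B_{r_R}}|w_R|\to0,\qquad\int_{\partial B_{r_R}}\sigma_{k-1}(A_R)\big(|\nabla w_R|+|\nabla w_R|^2\big)\to0 .
\]
In particular, every component of every $\Omega_t$ is bounded.
\end{cor}

\begin{proof}
By Lemma \ref{lem:meas} and (b) for $j=0$, $\min(w_R,1)\to0$ in $W^{1,n}(B_4\setminus B_3)$. By Fubini's theorem and (b) for $j=k-1$, we can choose $r_R$ so that this convergence also holds in $W^{1,n}(\partial B_{r_R})$, while the stated integral, restricted to $\{w_R<1\}$, tends to $0$. The sphere has dimension $n-1<n$, so Morrey's inequality gives the uniform convergence. Hence $u\to-\infty$ uniformly on the spheres $\partial B_{Rr_R}$.
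\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We keep the assumptions and notation of Section \ref{sec:asy}.

\begin{lem}\label{lem:total}
We have $N(-\infty)=\sN(\alpha)$ and $Y(-\infty)=\sY(\alpha)$.
\end{lem}

\begin{proof}
Let $\vartheta$ be smooth and non-decreasing, with $\vartheta=0$ on $(-\infty,-\alpha\ln2]$ and $\vartheta=1$ on $[0,\infty)$. By Corollary \ref{cor:sphere}, for large $R$ the function $\chi_R=\vartheta(u_R)\mathbf 1_{B_{r_R}}$ belongs to $C_c^2(B_4)$. It equals $1$ on $B_1$. By \eqref{divX},
\[
\int\chi_R\Big(W_j-\frac\rho2W_{j-1}\Big)(A_R,\nabla u_R)=\int_{B_{r_R}\setminus B_1}\vartheta'(U+w_R)|\nabla u_R|^{n-2j-2}T_j(\nabla u_R,\nabla u_R).
\]
The integrand on the right is non-negative and vanishes in $B_1$. So the integral lies between two integrals with fixed continuous cut-off functions in $x$, both equal to $1$ on $B_2\setminus B_1$. By Proposition \ref{prop:conv}(a) and (b), it converges to
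\[
\int\vartheta'(U)|\nabla U|^{n-2j-2}T_j(A_\infty)(\nabla U,\nabla U)=|S^{n-1}|\binom{n-1}j\alpha^{n-1-j}\zeta(\alpha)^j .
\]
By scaling, $\int\chi_RW_j(A_R,\nabla u_R)$ lies between the integrals of $W_j(A,\nabla u)\ge0$ over $B_R$ and over $B_{4R}$. Induction on $j$ now gives
\[
\int_{\R^n}W_j(A,\nabla u)=|S^{n-1}|\binom{n-1}j(n-1-j)\int_0^\alpha s^{n-2-j}\zeta(s)^jds .
\]
The cases $j=k-1$ and $j=k-2$ are the assertion.
\end{proof}

\begin{lem}\label{lem:P}
If $u$ also solves \eqref{PDE}, then $P(-\infty)\ge\sP(\alpha)$.
\end{lem}

\begin{proof}
Let $z=x\cdot\nabla u$, and let $J$ be the field of Lemma \ref{lem:Poh}. Then
\[
J+\alpha X_{k-1}=T_{k-1}\big(2z\nabla u-|\nabla u|^2x+\alpha\nabla u\big).
\]
The vector in parentheses vanishes when $\nabla u=\nabla U$. After rescaling, Corollary \ref{cor:sphere} shows that the flux of this field through $\partial B_\varrho$, where $\varrho=Rr_R$, tends to $0$. By \eqref{Poh}, \eqref{divX}, Lemma \ref{lem:total} and \eqref{model},
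\[
-\frac n{c_n}\int_{B_\varrho}zf(u)\to(k-1)\sY(\alpha)+\alpha\sE(\alpha)=n\sP(\alpha).
\]
Let $F(t)=\int_{\underline u(\varrho)}^tf$. Then $F(u)\ge0$ on $\overline{B_\varrho}$, and
\[
-\int_{B_\varrho}zf(u)=n\int_{B_\varrho}F(u)-\varrho\int_{\partial B_\varrho}F(u)\le c_nP(\underline u(\varrho)).
\]
Letting $R\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:nonpos}]
By Lemma \ref{lem:pos} and Proposition \ref{prop:zero}, it suffices to treat a solution satisfying \eqref{log}. Lemma \ref{lem:total} gives $\int f(u)=c_n\sN(\alpha)<\infty$. It also gives $Y(t)<\sY(\alpha)\le\sY(a_\rho)$, since $W_{k-2}>0$ a.e.\ and $\{u<t\}\neq\emptyset$. Together with Corollary \ref{cor:sphere}, this verifies the hypotheses of Theorem \ref{thm:mass} with $\tau=-\infty$.

As $t\to-\infty$ we have $Q\to\alpha$ and $N\to\sN(\alpha)$. By Lemma \ref{lem:P},
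\[
M(-\infty)=P(-\infty)-\sP(\alpha)\ge0 .
\]
Since $M$ is non-positive and non-decreasing, $M\equiv0$. Hence all $\Omega_t$ are concentric balls, and $u$ is rotationally symmetric.
\end{proof}

\section{Radial solutions}\label{sec:rad}

For exponential $f$, Theorem \ref{thm:main} leads to a complete classification.

\begin{cor}
Let $\rho,\beta>0$ and $f(u)=e^{\beta u}$. Then \eqref{PDE} has a solution if and only if $\rho\le\beta/n$. The solution is unique up to translations and the scalings $u(\lambda x)+\frac n\beta\ln\lambda$.
\end{cor}

\begin{proof}
We may assume that $u$ is radial. Let $s=\ln r$ and $a=-ru'$. Then \eqref{PDE} becomes
\[
\binom{n-1}{k-1}(a\zeta(a))^{k-1}a_s=r^ne^{\beta u},\qquad0<a<2/\rho .
\]
Differentiating the right side in $s$ and integrating from $-\infty$ gives
\[
(a\zeta(a))^{k-1}a_s=\Phi(a):=n\sN(a)-\beta\sP(a).
\]
On $(0,2/\rho)$, $\Phi'$ has the sign of $n-\beta a$. Since $a\zeta(a)$ is symmetric about $1/\rho$, we have $\Phi(2/\rho)=(n-\beta/\rho)\sN(2/\rho)$.

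If $\rho>\beta/n$, then $\Phi>0$ on $(0,2/\rho]$. So $a$ reaches $2/\rho$ at a finite $s$, and there is no entire solution.

Otherwise $\Phi$ has a unique zero $\alpha\in(0,2/\rho]$. The function $\Phi(a)/(a\zeta(a))^{k-1}$ is analytic on $[0,\alpha]$, vanishes at $\alpha$, and equals $2a+O(a^2)$ near $0$. So there is an orbit from $0$ to $\alpha$, unique up to translation in $s$, and it is analytic in $r^2$ near $r=0$. The relation $r^ne^{\beta u}=\binom{n-1}{k-1}\Phi(a)$ then determines a smooth solution.
\end{proof}

\begin{rem}
The cases $\rho\ge\beta/n$ agree with \cite{LL}. For $n=\beta=4$ the existence range is $\rho\le1$. The arXiv version of \cite[Theorem 9.2]{FMW} states the range $\rho<2$, but the roots used in its proof are not real when $1<\rho<2$.
\end{rem}

\section{Non-radial solutions}\label{sec:ex}

In this section $k\ge6$ and $d=k-2$. We work with $v=-u$, and call $v$ admissible if $\nabla^2v\in\Gamma_k^+$. Identify $\R^n$ with the real $2\times k$ matrices. Let $\lambda_1\ge\lambda_2\ge0$ be the singular values of $x$, and put $t=\lambda_2/\lambda_1$. Define
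\[
\mathcal Z=\{\lambda_2=0\},\qquad\mathcal S=\mathcal Z\cup\{\lambda_1=\lambda_2\}.
\]
The set $\mathcal S$ has codimension two. We construct a homogeneous solution of $\sigma_k(\nabla^2V)=0$ vanishing on $\mathcal Z$, and then a solution of \eqref{Liou} at bounded distance from $-V$.

For $a=b+1>2$ and a smooth function $\gamma:(0,1)\to[1,3]$, put $\xi=t\gamma$, $p=\xi'$, and
\begin{equation}\label{V}
V=\lambda_1^a\exp\Big(-a\int_t^1\frac{ds}{s(1+\gamma(s))}\Big),\qquad\Lambda=\frac{aV}{(1+\gamma)\lambda_2^2}.
\end{equation}
With $V_i=\partial V/\partial\lambda_i$, we have $V_2=\Lambda\lambda_2$ and $V_1=\xi V_2$. Off $\mathcal S$, the Hessian of a function of the singular values splits into the $2\times2$ block $(V_{ij})$, the eigenvalues $(V_1\pm V_2)/(\lambda_1\pm\lambda_2)$, and the eigenvalues $V_i/\lambda_i$, each of multiplicity $d$. Thus $\nabla^2V=\Lambda B$, where
\begin{equation}\label{B}
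B=\frac{b\,(\xi,1)^{\otimes2}-p\,(t,-1)^{\otimes2}}{1+\gamma}\ \oplus\ t\,\mathsf D,\qquad
\mathsf D=\diag\Big(\frac{\xi+1}{1+t},\frac{\xi-1}{1-t},\xi I_d,t^{-1}I_d\Big).
\end{equation}
The radial direction is $(1,t)$ in the first block.

We now treat $(t,\gamma,p)$ as independent variables. The polynomial $\det(I+zB)$ equals
\begin{multline*}
(1+z)^d(1+t^2\gamma z)^d\Big(1+\frac{2t^2(\gamma-1)}{1-t^2}z-\frac{t^2(1-\xi^2)}{1-t^2}z^2\Big)\\
\times\Big(1+\frac{b(1+\xi^2)-p(1+t^2)}{1+\gamma}z-bp\,t^2z^2\Big).
\end{multline*}
Hence $\sigma_k(B)=t^2(b\Sigma_1+\Sigma_0)$, where $\Sigma_0$ and $\Sigma_1$ are independent of $b$, affine in $p$, and smooth for $0\le t<1$. At $t=0$,
\begin{equation}\label{ind}
\Sigma_1=\ell-p,\qquad\Sigma_0=-1-\ell p,\qquad\text{where }\ \ell=k\,\frac{\gamma-1}{\gamma+1}.
\end{equation}
Restricting $B$ to $(\xi,1)^\perp$, we also find
\begin{equation}\label{S1}
\Sigma_1=\frac{1+\xi^2}{1+\gamma}\,t^{k-3}\sigma_{k-1}(\kappa\oplus\mathsf D),\qquad\kappa=-p\,\frac{t+\xi}{1+\xi^2}.
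\end{equation}
The condition $k\ge6$ enters through the following barrier.

\begin{lem}\label{lem:bar}
There are $\gamma_0\in(2,3]$ and $a>8$ such that $\sigma_k(B)>0$ for $0<t<1$ along $\bar\xi(t)=t(\gamma_0+t)/(1+\gamma_0t)$, $p=\bar\xi'$.
\end{lem}

\begin{proof}
Along $\bar\xi$ we have $(\xi-1)/(1-t)=-(1+t)/(1+\gamma_0t)$. So $\Sigma_0$ and $\Sigma_1$ are smooth in $(t,\gamma_0)\in[0,1]\times[2,3]$. It suffices to arrange $\Sigma_1>0$ on $[0,1]$ and then take $b$ large.

First let $\gamma_0=3$ and $0<t\le1$, and put $y=4t/(1+t)^2\in(0,1]$. After multiplication by $(1+3t)/(1+t)$, the entries of $\kappa\oplus\mathsf D$ are
\[
-\frac{2y(3-y)}{2+y+y^2},\qquad1+y,\qquad-1,
\]
together with $d$ copies of two positive numbers with sum $4/y$ and product $3+y$. Write
\[
\big(1+4z/y+(3+y)z^2\big)^d=\sum_j e_jz^j .
\]
The sequence $(e_j)$ is log-concave, and
\[
e_{d+1}=(3+y)e_{d-1},\qquad d\,e_d=\frac4y\,e_{d-1}+(d+2)(3+y)e_{d-2}.
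\]
Since $d\ge4$, the ratio $\varpi=e_d/e_{d-1}$ therefore satisfies $\varpi^2\le\varpi/y+\frac32(3+y)$. Put $\eta=y(3+y)\in(0,4]$ and $Z=y(4-\eta)\varpi$. Then
\begin{equation}\label{Z}
Z(Z-4+\eta)\le\tfrac32\,y\,\eta(4-\eta)^2\le\tfrac{128}9\,y .
\end{equation}
For the rescaled entries,
\[
(2+y+y^2)\,\sigma_{k-1}=\big(4+2y(1-y)^2-Z\big)e_{d-1}+2y(3-y)(1+y)e_{d-2}.
\]
If $Z\ge4+2y(1-y)^2$, then
\[
Z(Z-4+\eta)\ge4y(5-3y+2y^2)\ge\tfrac{31}2\,y,
\]
which contradicts \eqref{Z}. So $\Sigma_1>0$ on $(0,1]$ by \eqref{S1}.

At $t=0$, \eqref{ind} gives $\Sigma_1=k\frac{\gamma_0-1}{\gamma_0+1}-\gamma_0$. If $k\ge7$, this is positive for $\gamma_0=3$. If $k=6$, it vanishes at $\gamma_0=3$, and $\partial_{\gamma_0}\Sigma_1<0$ near $(t,\gamma_0)=(0,3)$. Then any $\gamma_0$ slightly less than $3$ gives $\Sigma_1>0$ on $[0,1]$.
\end{proof}

Fix such $\gamma_0$ and $a$. Let $\mathcal K$ be the set of pairs $(B,\theta)$ with $B\in\partial\Gamma_k^+\cap\Gamma_{k-1}^+$, $|\theta|=1$, and
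\[
W_{k-2}(B,\theta)=T_{k-1}(B):(I-2\theta\otimes\theta)>0 .
\]

\begin{prop}\label{prop:V}
There is $V\in C^{1,1}_{\rm loc}(\R^n)$, homogeneous of degree $a$, smooth off $\mathcal S$ and zero on $\mathcal Z$, with the following properties.
\begin{enumerate}
\item $V\ge c\,(\lambda_1^{\gamma_*}\lambda_2)^q$ for some $c>0$, $q>2$ and $\gamma_*>\frac{k+1}{k-1}$.
\item Off $\mathcal S$ we have $\nabla^2V=\Lambda B$, where $\Lambda\ge2V/\lambda_2^2$ and $(B,x/|x|)$ stays in a compact subset of $\mathcal K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathsf D_0=\diag(1,-1,tI_d,t^{-1}I_d)$. The coefficients of $((1+tz)(1+z/t))^d$ are symmetric, and strictly increasing up to degree $d$. Hence $\mathsf D_0\in\Gamma_{k-2}^+$ and $\sigma_{k-1}(\mathsf D_0)=0$ for $0<t\le1$. If $\xi\ge t$, it follows that
\begin{equation}\label{res}
B|_{(t,-1)^\perp}\ge t\,(bt\oplus\mathsf D_0)\in\Gamma_{k-1}^+ .
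\end{equation}
So $\sigma_k(B)$ is strictly decreasing in $p$ and has a unique zero $p=\mathcal F(t,\gamma)$, which is smooth in $(t,\gamma)$. By Lemma \ref{lem:alg}, $B\in\Gamma_k^+$ for $p<\mathcal F$. Thus $B\in\partial\Gamma_k^+$ for $p=\mathcal F$.

We solve $\xi'=\mathcal F(t,\xi/t)$. By Lemma \ref{lem:bar}, $\bar\xi'<\mathcal F(t,\bar\xi/t)$. For $\xi=t$ and $p=1$ we have
\[
\sigma_{k-1}(\kappa\oplus\mathsf D_0)=\kappa\,\sigma_{k-2}(\mathsf D_0)<0 .
\]
Then $B\notin\overline{\Gamma_k^+}$, so $\mathcal F(t,1)<1$. Consequently the solution with $\xi(t_i)=t_i$ stays between $t$ and $\bar\xi$ for all $0<t<t_i$. Letting $t_i\to1$, we obtain a solution on $(0,1)$ with $t\le\xi\le\bar\xi\le1$. In particular, $1\le\gamma\le3$ and $-1\le\frac{\xi-1}{1-t}\le0$. Define $V$ by \eqref{V}.

By \eqref{ind}, $\mathcal F$ extends continuously to $t=0$, with
\[
\mathcal F(0,\gamma)=\frac{b\ell-1}{b+\ell}<\min(\ell,b).
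\]
So $p$ is bounded near $t=0$. It is bounded elsewhere by \eqref{res}. Hence $B$ is bounded. Since $V\le\lambda_1^at^{a/4}$ and $a>8$, $\Lambda$ is locally bounded. As $\mathcal S$ has codimension two, the continuous extension of $V$ belongs to $C^{1,1}_{\rm loc}$.

If $1\le\gamma\le\frac{k+1}{k-1}$, then $\ell\le1$ and $\mathcal F(0,\gamma)<\gamma$. So there is $\gamma_*\in(\frac{k+1}{k-1},2)$ such that $t\gamma'=\mathcal F-\gamma\le-c<0$ whenever $t$ is small and $\gamma\le\gamma_*$. As $\gamma\ge1$, this forces $\gamma\ge\gamma_*$ for all small $t$. This proves (1) with $q=a/(1+\gamma_*)$.

Finally, let $(B,\theta)$ be a limit of pairs $(B,x/|x|)$. Then $B\in\partial\Gamma_k^+$. If the limiting $t$ is positive, then $\sigma_{k-1}(B)>0$ by \eqref{res}. If it is zero, the non-zero eigenvalues of $B$ are $(b-p)/(1+\gamma)>0$ and $d$ copies of $1$, and again $\sigma_{k-1}(B)>0$.

The restriction $\tilde B$ to $\theta^\perp$ has the eigenvalue $1$ and a non-positive eigenvalue. If $\sigma_{k-1}(\tilde B)>0$, the strict inequality in Lemma \ref{lem:alg} gives $W_{k-2}(B,\theta)>0$. Otherwise $W_{k-2}(B,\theta)=(k+1)\sigma_{k-1}(B)>0$. This proves (2).
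\end{proof}

The Hessian of $V$ degenerates along $\mathcal Z$. We compensate for this with the polynomial $H=\lambda_1^2\lambda_2^2=\det(xx^T)$. Write $r=|x|$ and let
\[
h_\epsilon=\epsilon^{-1}\big(1-(1+r^2)^{-\epsilon}\big),\qquad h_0=\ln(1+r^2).
\]

\begin{lem}\label{lem:sub}
There are $K,\epsilon>0$ such that
\[
\underline v=\max(V,H)+Kh_\epsilon\qquad\text{and}\qquad\overline v=V+K/\epsilon
\]
satisfy $\underline v<\overline v$, and $\overline v-\underline v\to0$ at infinity. Moreover, $H+Kh_\epsilon$ on $\{H\ge V\}$ and $V+Kh_\epsilon$ on $\{V>H\}\setminus\mathcal S$ are admissible, with $\sigma_k\ge1$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:V}(1), $V\ge c\lambda_1^{q(\gamma_*-1)}H^{q/2}$. So for some $\mu>0$,
\begin{equation}\label{tube}
H\le C(1+r)^{-\mu}\quad\text{and}\quad t^2\le Cr^{-4-\mu}\qquad\text{on }\{H\ge V\}.
\end{equation}
The function $H$ is the case $a=4$, $\gamma\equiv1$ of \eqref{V}. Thus $\nabla^2H=2\lambda_1^2B_H$ with $\sigma_k(B_H)=O(t^2)$. As $t\to0$, $B_H$ tends to a projection of rank $k-1$ with $x/|x|$ in its kernel. Such pairs lie in $\mathcal K$, and we add them to the compact set of Proposition \ref{prop:V}(2).

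By compactness there is $\delta>0$ with the following property. If $(B,\theta)$ is in this set, $|B'-B|\le\delta$, $|C'-I+2\theta\otimes\theta|\le\delta$ and $0\le s\le\delta$, then
\begin{equation}\label{pert}
B'+sC'\in\Gamma_{k-1}^+,\qquad\sigma_k(B'+sC')\ge\sigma_k(B')+\delta s .
\end{equation}
Now
\[
\nabla^2h_\epsilon=2(1+r^2)^{-1-\epsilon}\Big(I-2(1+\epsilon)\frac{x\otimes x}{1+r^2}\Big).
\]
Apply \eqref{pert} with $s=2K(1+r^2)^{-1-\epsilon}/\Lambda$, where $\Lambda$ means $2\lambda_1^2$ on $\{H\ge V\}$. In both regions $\Lambda\ge2\lambda_1^2\ge r^2$. On $\{H\ge V\}$, \eqref{tube} gives $\sigma_k(B_H)=o(s)$ as $r\to\infty$, provided $\epsilon\le\mu/4$. Hence there is $\epsilon_0>0$, and for each $K\ge1$ a radius $R(K)$, such that both functions are admissible with
\[
\sigma_k\ge\tfrac12\delta s\Lambda^k\ge2\qquad\text{for }r\ge R(K),\ \ 0\le\epsilon\le\epsilon_0 .
\]

Take first $\epsilon=0$. Since $\nabla^2h_0\in\Gamma_k^+$ everywhere, increasing $K$ preserves admissibility and $\sigma_k\ge2$ for $r\ge R(1)$. For large $K$ these also hold in $B_{R(1)}$, where $\nabla^2V$ and $\nabla^2H$ are bounded. Fix such a $K$. For small $\epsilon>0$ we then have admissibility and $\sigma_k\ge1$ in $B_{R(K)}$ by continuity, and hence everywhere. Finally,
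\[
\overline v-\underline v=K\epsilon^{-1}(1+r^2)^{-\epsilon}-(H-V)_+ .
\]
By \eqref{tube}, this is positive for small $\epsilon$ and tends to $0$ at infinity.
\end{proof}

We use two classical results.
\begin{itemize}
\item Caffarelli-Nirenberg-Spruck \cite{CNS}. On a ball, with smooth boundary data and a positive $g\in C^4$, the equation $\sigma_k(\nabla^2v)=g(x)$ has a unique admissible solution. Its $C^5$ norm is controlled by the boundary data, $\|g\|_{C^4}$ and $\inf g$.
\item Chou-Wang \cite[Theorems 3.2 and 4.1]{CW}. Let $v$ be a smooth admissible solution of $\sigma_k(\nabla^2v)=g(x,v)$, with $g$ smooth and positive. Then $|\nabla v|$ is bounded on compact subsets in terms of $g$ and $\sup|v|$. If $w$ is smooth and admissible, $w>v$ in a bounded domain, and $w=v$ on its boundary, then $(w-v)^4|\nabla^2v|\le C$ there. Here $C$ depends on $g$, the diameter, and the $C^1$ norms of $v$ and $w$.
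\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix $m>0$. Choose a smooth $\psi:\R\to(0,1)$ with $\psi(z)=e^{-n(z+m)}$ for $z\ge0$. For large $R$, choose $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{R-1}$, and a smooth $\varphi$ with $\underline v<\varphi<\overline v$ on $\partial B_R$. For $0\le s\le1$, consider admissible solutions of
\begin{equation}\label{Dir}
\sigma_k(\nabla^2v)=\psi(s\chi v)\ \text{ in }B_R,\qquad v=\varphi\ \text{ on }\partial B_R .
\end{equation}

Every such solution satisfies $\underline v\le v\le\overline v$. Indeed, at an interior maximum of $\underline v-v$, either $H+Kh_\epsilon-v$ has a local maximum in $\{H\ge V\}$, or $V+Kh_\epsilon-v$ has one in $\{V>H\}$. By Bony's maximum principle for $C^{1,1}$ functions \cite{Bony}, both contradict Lemma \ref{lem:sub}, because $\psi<1$. In the same way, $v-\overline v$ has no interior maximum, because $\sigma_k(\nabla^2V)=0$ a.e.

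We next solve \eqref{Dir}. Its right side is at least some $c_R>0$. Let $w$ be the admissible solution with right side $c_R/2$ and boundary data $\varphi$. By comparison,
\[
c(R^2-r^2)\le w-v\le C(R^2-r^2),
\]
with constants independent of $s$ and $v$. Apply the Chou-Wang estimates with $w$ minus a small constant, followed by the Evans-Krylov and Schauder estimates. They bound $v$ in $C^4$ on the support of $\chi$. Then \cite{CNS} bounds $v$ in $C^5(\overline{B_R})$. The map sending $(s,z)\in[0,1]\times C^4(\overline{B_R})$ to the solution with right side $\psi(s\chi z)$ is continuous and compact, and it is constant for $s=0$. So the Leray-Schauder theorem gives a smooth solution $v_R$ of \eqref{Dir} with $s=1$.

Now let $R\to\infty$. The functions $v_R$ are locally uniformly bounded, hence locally uniformly Lipschitz. Fix a compact set $F$. For $x_0\in F$ and small $\delta>0$, the function $\overline v+\delta(|x-x_0|^2-1)$ has $\sigma_k\le C\delta<\psi(v_R)$ a.e.\ in $B_1(x_0)$. By comparison, $v_R\le\overline v-\delta$ on $F$ for all large $R$.

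Choose $L$ with $F\subset B_L$ and $\overline v-\underline v<\delta/4$ on $\partial B_L$. Since $\overline{\Gamma_k^+}$ is convex, mollifying $\overline v-\delta/2$ and adding a small multiple of $r^2$ gives a smooth admissible $w$ with $|w-\overline v+\delta/2|<\delta/4$ on $\overline{B_L}$. Then $w<v_R$ on $\partial B_L$, and $w-v_R\ge\delta/4$ on $F$. The Chou-Wang estimate bounds $\nabla^2v_R$ on $F$ uniformly in $R$.

By the Evans-Krylov and Schauder estimates, a subsequence converges to a smooth admissible $v$ on $\R^n$ with
\[
\sigma_k(\nabla^2v)=e^{-n(v+m)},\qquad V\le v\le V+K/\epsilon .
\]
Then $u=-v-m$ solves \eqref{Liou} and is bounded above.

In terms of the singular values, Lebesgue measure has density $C(\lambda_1^2-\lambda_2^2)(\lambda_1\lambda_2)^{k-2}$. By Proposition \ref{prop:V}(1),
\[
\int_{\R^n}e^{-nV}dx\le C+C\int_1^\infty\lambda_1^{\,k-(k-1)\gamma_*}d\lambda_1<\infty .
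\]
Hence $\int e^{nu}\le e^{-nm}\int e^{-nV}<\varepsilon$ for large $m$.

Finally, $u$ is unbounded below but bounded on the cone $\mathcal Z$. This cone meets every large sphere about any given point. So $u$ is not rotationally symmetric about any point.
\end{proof}

\appendix
\section{Pohozaev identity}

\begin{lem}\label{lem:Poh}
Let $u\in C^2$, $z=x\cdot\nabla u$ and $J=T_{k-1}(2z\nabla u-|\nabla u|^2x)$. For every $\rho\in\R$, in the weak sense,
\begin{equation}\label{Poh}
\dv J=-nz\,\sigma_k-W_{k-2}(A,\nabla u).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $u$ is smooth. Write $T=T_{k-1}$, $g=|\nabla u|$ and
\[
W=W_{k-2}(A,\nabla u)=(k+1)g^2\sigma_{k-1}-2T(\nabla u,\nabla u).
\]
We have $\nabla z=(1+\rho z)\nabla u-Ax-\frac\rho2g^2x$ and $\nabla g^2=-2A\nabla u+\rho g^2\nabla u$. By \eqref{divX} and \eqref{divT},
\begin{align*}
\dv(2zT\nabla u)&=-nz\sigma_k+\rho zW+2(1+\rho z)T(\nabla u,\nabla u)\\
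&\qquad-2T(\nabla u,Ax)-\rho g^2T(\nabla u,x),\\
\dv(g^2Tx)&=(1+\rho z)(k+1)g^2\sigma_{k-1}-2T(A\nabla u,x)-\rho g^2T(\nabla u,x).
\end{align*}
Since $T$ and $A$ commute, the difference is $-nz\sigma_k+\rho zW-(1+\rho z)W$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969).
\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris 265 (1967).
\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985).
\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. Yang, \emph{Entire solutions of a fully nonlinear equation}, in Lectures on Partial Differential Equations, Int. Press, 2003.
\bibitem{CL} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991).
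\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001).
\bibitem{CLL} B. Chu, Y. Y. Li, Z. Li, \emph{Liouville theorems for conformally invariant fully nonlinear equations. I}, arXiv:2311.07542.
\bibitem{DFGQ} W. Dai, J. Fu, C. Gui, G. Qin, \emph{Optimal rigidity results for the $k$-Hessian equation of Lane--Emden type}, arXiv:2608.04422.
\bibitem{FMW} H. Fang, B. Ma, W. Wei, \emph{A Liouville's theorem for some Monge-Amp\`ere type equations}, arXiv:2203.16661.
\bibitem{Gon} M. Gonz\'alez, \emph{Singular sets of a class of locally conformally flat manifolds}, Duke Math. J. 129 (2005).
\bibitem{KP} S. Kesavan, F. Pacella, \emph{Symmetry of positive solutions of a quasilinear elliptic equation via isoperimetric inequalities}, Appl. Anal. 54 (1994).
\bibitem{LL} A. Li, Y. Y. Li, \emph{On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe}, Acta Math. 195 (2005).
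\bibitem{LN} Y. Y. Li, L. Nguyen, \emph{Harnack inequalities and B\^ocher-type theorems for conformally invariant, fully nonlinear degenerate elliptic equations}, Comm. Pure Appl. Math. 67 (2014).
\bibitem{Lions} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Appl. Anal. 12 (1981).
\bibitem{Reilly} R. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. 20 (1973).
\bibitem{Serra} J. Serra, \emph{Radial symmetry of solutions to diffusion equations with discontinuous nonlinearities}, arXiv:1101.5094.
\bibitem{TW} N. Trudinger, X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. 150 (1999).
\bibitem{V} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000).
\bibitem{Wang} X.-J. Wang, \emph{The $k$-Hessian equation}, in Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009.
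\end{thebibliography}

\end{document}
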